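# Vanishing of the quasiparticle weight in the lowest subband of disordered quantum wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin-1/2 electrons in the lowest subband of a quantum wire, with a parabolic band, the unscreened Coulomb interaction and a δ-correlated Gaussian impurity potential. Hu and Das Sarma found, within the GW approximation, that impurity scattering restores a nonzero renormalization factor $Z_F$. We prove that in the exact ground state it does not. The result holds for every nonzero interaction strength, every nonzero scattering rate and almost every density. In a typical segment of length $\ell$, no one-particle orbital carries appreciable spectral weight at energies of order $v_F/\ell$. Thus $Z_F=0$ in a basis-independent sense. We also show that the disorder-averaged momentum distribution has no jump, and that the static compressibility on the scale $\ell$ is at most of order $(\ln\ln\ell/\ln\ell)^{1/2}$. No expansion in the interaction or in the disorder is used.

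## I. INTRODUCTION

Semiconductor wires with a single occupied subband are the most direct realization of an interacting one-dimensional electron gas. Early optical experiments on them were well described by Fermi-liquid ideas [1,2], whereas later tunneling experiments displayed spin-charge separation [3]. A wire far from any gate combines long-range Coulomb forces with impurities, and its low-energy behavior depends on both.

The clean wire is usually discussed through the Tomonaga-Luttinger model, which has no quasiparticles [4]. With a $1/|x|$ interaction, bosonization predicts a Green's function that decays faster than any power [5]. Hu and Das Sarma [1] asked what impurities do to this conclusion. They computed the GW self-energy with a diffusive polarizability and found $|{\rm Im}\,\Sigma(k_F,\omega)|\sim\omega^2|\ln|\omega||^3$. They concluded that any scattering rate $\gamma>0$ gives $Z_F>0$, with $k$ understood as a label of the exact disordered eigenstates.

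Other approaches point the opposite way. For classical localized electrons, the Efros-Shklovskii argument [6] leads in one dimension to a logarithmic Coulomb gap [7]. Quantum versions of this gap have been studied by Hartree-Fock, semiclassical and numerical methods [8]. The phase approximation gives a strong zero-bias anomaly in many-channel wires [9], and bosonization gives a pinned charge-density wave [10]. These treatments rely on approximations or on numerics. Rigorous work on interacting electrons in a random potential includes the thermodynamic limit [11] and the low-density ground state of a simplified model [12]. We know of no proof that decides whether $Z_F$ vanishes for the microscopic Hamiltonian of a disordered wire.

We give such a proof here. The mechanism is the charging energy of a segment of length $\ell$, which is of order $(\ln\ell)/\ell$ and is present whether or not plasmons propagate. The difficulty is to show that exchange and correlation cannot cancel it. We do this by cutting the exact ground state into pieces, sorting the pieces, and reassembling them into trial states at two other densities.

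Section II defines the model and states the result. Section III bounds the static response of the wire. Section IV turns this bound into one on the spectral function and discusses its consequences. Section V is a summary, and three appendices contain technical estimates. We set $\hbar=1$ and measure lengths in units of the wire width.

## II. QUASIPARTICLE WEIGHT OF A DISORDERED WIRE AT $T=0$

### A. The Hamiltonian

Electrons of mass $m$ and spin 1/2 move in $[0,L]$ between hard walls, on a uniform neutralizing background of density $n$. They interact through

$$V(x)=\alpha\int_0^1\frac{p(r)\,dr}{\sqrt{x^2+r^2}},\qquad \alpha=\frac{e^2}{\epsilon_0}>0. \tag{2.1}$$

Here $p$ is any bounded probability density for the transverse separation of two electrons. The square-well interaction of Ref. [1] has this form. The function $V$ is locally integrable, obeys $0<V\le\alpha/|x|$, and equals $\alpha/|x|+O(|x|^{-3})$ at large distances.

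For an even kernel $F$, define

$$\mathcal V[F]=\sum_{i<j}F(x_i-x_j)-n\sum_i\int_0^L\!F(x_i-x)\,dx+\frac{n^2}{2}\int_0^L\!\!\int_0^L\!F(x-x')\,dx\,dx'. \tag{2.2}$$

With $T$ the kinetic energy, the Hamiltonian is

$$H=T+\sum_iU(x_i)+\mathcal V[V],\qquad \overline{U(x)U(x')}=D\,\delta(x-x'). \tag{2.3}$$

The potential $U$ is Gaussian white noise, defined on the whole line, and the overbar denotes its average. It describes dense, weak δ-function scatterers with Born rate $\gamma=2D/v_F$, where $v_F=\pi n/2m$.

Fix any chemical potential $\mu$. Let $E_0$ be the lowest eigenvalue of $H-\mu N$ in Fock space. Let $\Psi$ be a corresponding eigenvector of definite $N$, chosen as a measurable function of $U$, and put

$$K=H-\mu N-E_0\ge0 .$$

Unless another state is specified, $\langle\cdots\rangle$ refers to $\Psi$. We write $\rho(x)$ for its density, which is zero outside the wire.

### B. The renormalization factor

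For a normalized spin orbital $\varphi$, the spectral weight within $\eta$ of the Fermi level is

$$z_\eta(\varphi)=\int_{-\eta}^{\eta}\frac{d\omega}{2\pi}A_\varphi(\omega)=\|P_\eta c^\dagger(\varphi)\Psi\|^2+\|P_\eta c(\varphi)\Psi\|^2\le1, \tag{2.4}$$

where $P_\eta$ projects onto $K\le\eta$. A disordered wire has no preferred one-particle basis, so we allow all of them. Let $\Lambda_s$ be the segment of length $\ell$ centered at $s$, and define

$$Z(s;\ell,\theta)=\sup_{{\rm supp}\,\varphi\subset\Lambda_s}z_\eta(\varphi),\qquad \eta=\frac{\theta v_F}{\ell}. \tag{2.5}$$

We take $s$ uniformly distributed in $[-2\ell,L+2\ell]$. The symbols $\mathbb E$ and ${\rm Prob}$ refer to both $s$ and $U$. The renormalization factor is

$$Z_F=\lim_{\theta\to\infty}\ \limsup_{\ell\to\infty}\ \limsup_{L\to\infty}\ \mathbb E\,Z(s;\ell,\theta). \tag{2.6}$$

For a clean Fermi liquid, a wave packet at $k_F$ shows that this is at least the usual pole weight. The same holds in the picture of Ref. [1], because a segment then contains localized eigenstates whose poles lie within $O(v_F/\ell)$ of the Fermi level.

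### C. Results

Put

$$\kappa(\ell)=\left(\frac{\ln\ln\ell}{\ln\ell}\right)^{1/2}.$$

**Theorem.** *Fix $m,\alpha,D>0$ and $p$. For Lebesgue-almost every $n>0$ and every $\mu$, there are constants $C$ and $\ell_0$ with the following property. For all $\ell\ge\ell_0$ and $\theta\ge1$, outside an event whose probability is at most $C\theta\kappa(\ell)$ in the limit $L\to\infty$,*

$$Z(s;\ell,\theta)\le 2e^{-\sqrt\theta/4}, \tag{2.7}$$

$$|\langle c^\dagger(\varphi)c(\varphi')\rangle|\le e^{-\sqrt\theta/6}. \tag{2.8}$$

*The second bound holds for all normalized $\varphi$ supported in $\Lambda_s$ and $\varphi'$ supported in $|x-s|\ge\ell$.*

Since $Z$ increases with $\theta$, we may apply the theorem with $\theta$ replaced by $\max\{\theta,(2\ln\ln\ell)^2\}$. This gives

$$\limsup_{L\to\infty}\mathbb E\,Z(s;\ell,\theta)\le C\,[\theta+(\ln\ln\ell)^2]\,\kappa(\ell),\qquad\text{and hence}\qquad Z_F=0. \tag{2.9}$$

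The condition on $n$ is Eq. (3.5) below.

From now on, $C$ denotes constants that may depend on $m,\alpha,p,D,n,\mu$, but not on $\ell$, $\theta$ or $L$. In Secs. III and IV, estimates of averaged quantities hold up to terms that vanish as $L\to\infty$ at fixed $\ell$. A tilde denotes a Fourier transform, and $\|\cdot\|$ applied to a function is its $L^2$ norm.

## III. STATIC RESPONSE OF THE WIRE

### A. Formalism

A *tile* of length $b$ consists of a white-noise potential of strength $D$ on $[0,b]$ and a mixed state of electrons confined to $[0,b]$. The state commutes with $N$ and has finite mean kinetic energy. It may depend on the potential and on further random variables. Let $\bar n(x)$ be its mean density, and let $\nu$ be the spatial average of $\bar n$.

Lay independent copies of a tile end to end, on a background of density $\nu$. On average, different copies interact only through their mean densities. The mean energy per unit length therefore tends to

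$$\varepsilon=\frac{I+J_{\rm p}[\bar n]}{b},\qquad I=\overline{\Big\langle T+\sum_iU(x_i)+\sum_{i<j}V(x_i-x_j)\Big\rangle}_{\rm tile}-J[\bar n]. \tag{3.1}$$

Here the overbar includes all the randomness of the tile, and

$$J[f]=\frac12\int_0^b\!\!\int_0^bV(x-x')f(x)f(x')\,dx\,dx'.$$

The periodic Hartree energy is $J_{\rm p}[f]=J[u]+X[u]$, where $u$ is $f$ minus its spatial average and

$$X[u]=\sum_{k\ge1}\int_0^b\!\!\int_0^bV(kb+x-x')u(x)u(x')\,dx\,dx' .$$

For $b\ge1$,

$$|X[u]|\le C\|u\|^2. \tag{3.2}$$

For the term $k=1$ this is Hilbert's inequality, since $V\le\alpha/|x|$. For $k\ge2$, neutrality of $u$ allows us to subtract $\alpha/kb$ from the kernel, and the remainder is at most $C/k^2b$.

Let $\mathcal E(\nu)$ be the infimum of $\varepsilon$ over all tiles of density $\nu$. We also need the charge fluctuation and its structure factor,

$$\delta\hat\rho(x)=\sum_i\delta(x-x_i)-n1_{[0,L]}(x),\qquad S(q)=\frac1L\overline{\langle|\delta\hat\rho_q|^2\rangle},$$

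and the positive-definite kernel

$$V_\lambda(x)=\alpha\,\frac{1-e^{-\lambda|x|}}{|x|},\qquad \tilde V_\lambda(q)=\alpha\ln\Big(1+\frac{\lambda^2}{q^2}\Big). \tag{3.3}$$

Appendices A and B show that, as $L\to\infty$,

$$\frac{\overline{\langle N\rangle}}L\to n,\qquad \frac{\overline{\langle H\rangle}}L\le\mathcal E(n),\qquad \frac{\overline{\langle T\rangle}}L\le C,\qquad\int\tilde V_1S\,dq\le C. \tag{3.4}$$

They also show that $\mathcal E$ is locally Lipschitz, and that for almost every $n$,

$$\mathcal E(n+\delta)+\mathcal E(n-\delta)-2\mathcal E(n)\ge-C\delta^2\quad\text{for small }\delta. \tag{3.5}$$

We fix such an $n$.

### B. Charge fluctuations

We now cut a tile out of the ground state. Averaging over the position of the cut is the sliding method of Refs. [13]. Our use of independent copies as trial states follows Ref. [14].

Let $\ell\ge2$ and $b=\ell+1$. Define $\chi(x)=\sin(\pi x/2)$ on $[0,1]$, $\chi=1$ on $[1,\ell]$, and $\chi(b-x)=\chi(x)$, with $\chi=0$ outside $[0,b]$. Then $\int\chi^2=\ell$. Fix an offset $y\in[-\ell,0]$.

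We use localization in Fock space [15]. There is a state in the window $[s+y,s+y+b]$ whose $k$-particle density matrices are those of $\Psi$, multiplied by $\chi(x-s-y)$ in every argument. It is obtained by second-quantizing the isometry $\varphi\mapsto(\chi\varphi,\sqrt{1-\chi^2}\,\varphi)$ and tracing out the second factor. Since $s$ is independent of $U$, the potential seen from the window is white noise. We have therefore defined a tile.

Its mean density is $n_L\chi^2$, where $n_L=\overline{\langle N\rangle}/L'$ and $L'=L+4\ell$. Averaging over $s$ gives

$$\frac I\ell=\frac1{L'}\overline{\Big\langle T+\sum_iU(x_i)+\sum_{i<j}(Vw)(x_i-x_j)\Big\rangle}-\frac{n_L^2}2\int Vw+\frac{n_L}{2m\ell}\int\chi'^2, \tag{3.6}$$

where

$$w(x)=\frac1\ell\int\chi^2(x')\chi^2(x'+x)\,dx'.$$

The cross term in the kinetic energy drops out because $\int\chi\chi'=0$.

By Eq. (3.4), $n_L\to n$. By Eq. (A1), the mean number of electrons within $b$ of the ends of the wire is $o(L)$. Hence

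$$\frac I\ell=\frac1L\overline{\langle H-\mathcal V[V(1-w)]\rangle}+O(1/\ell).$$

Appendix C shows that

$$\frac1L\overline{\langle\mathcal V[V(1-w)]\rangle}\ge\frac12\int\frac{dq}{2\pi}\tilde F_\ell S-\frac C\ell,\qquad F_\ell(x)=\alpha\min\Big(\frac1\ell,\frac1{|x|}\Big). \tag{3.7}$$

Also $J_{\rm p}[n_L\chi^2]=O(1)$, since $n_L\chi^2$ differs from its average by $O(1)$ in two unit layers and by $O(1/\ell)$ elsewhere. Using Eq. (3.4), we find that the energy of the tile obeys

$$b\,\varepsilon\le b\,\mathcal E(n)-\frac\ell2\int\frac{dq}{2\pi}\tilde F_\ell S+C. \tag{3.8}$$

On the other hand, $\varepsilon\ge\mathcal E(n_L\ell/b)\ge\mathcal E(n)-C/\ell$. It follows that $\int\tilde F_\ell S\,dq\le C/\ell$.

The kernel $F_\ell$ is not positive definite, but

$$\int_0^\infty\lambda^2\ell e^{-\lambda\ell}F_\ell\,d\ell=V_\lambda$$

is. We integrate the last inequality with this weight. Appendix C covers $\ell<2$ and justifies the interchange with $L\to\infty$. The result is $\int\tilde V_\lambda S\,dq\le C\lambda$, or

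$$\int\ln\Big(1+\frac1{q^2\ell^2}\Big)S(q)\,dq\le\frac C\ell. \tag{3.9}$$

This has two consequences. First, $|\tilde F_\ell|\le C\tilde V_{1/\ell}$ by Appendix C, so Eq. (3.8) becomes

$$\varepsilon\le\mathcal E(n)+C/\ell. \tag{3.10}$$

Second, suppose that $\int|f|\le C\ell$ and that $f$ has total variation at most $C$. Then

$$|\tilde f(q)|^2\le C\min(\ell^2,q^{-2})\le C\ell^2\ln(1+q^{-2}\ell^{-2}),$$

and Parseval's formula in $s$ gives

$$\mathbb E\Big\langle\Big(\int f(x-s)\,\delta\hat\rho(x)\,dx\Big)^2\Big\rangle\le C\ell. \tag{3.11}$$

### C. Response to the long-wavelength part of the impurity potential

Equation (3.11) says that the charge in a window fluctuates by at most $O(\sqrt\ell)$. We next show that only a small fraction of this can be correlated with the local average of $U$. Otherwise we could sort the windows into electron-rich and electron-poor ones, place each kind on a matching background, and save more charging energy than Eq. (3.5) allows.

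Let

$$g(x)=\cos^2(\pi x/2\ell)\ \text{ for }|x|\le\ell,\qquad g(x)=0\ \text{ otherwise},$$

and write $g_s(x)=g(x-s)$. The variable

$$a_s=\frac1{\sqrt D\,\|g\|}\int g_sU$$

is a standard Gaussian. For $a_0\ge1$, let $h(a)=\max\{-1,\min\{1,a/a_0\}\}$, and define

$$\Delta(x)=\mathbb E\,[\rho(s+x)\,h(a_s)]. \tag{3.12}$$

Since $h(a_s)$ has mean zero for each $s$, we may replace $\rho$ here by $\langle\delta\hat\rho\rangle$.

*Size of $\Delta$.* Let $h_q=\int e^{-iqs}h(a_s)\,ds$, integrated over the range of $s$. The process $h(a_s)$ is bounded by one and is independent at separations greater than $2\ell$. Thus $\overline{|h_q|^2}\le4\ell L'$.

Its $s$-derivative has mean zero, the same range of dependence, and mean square at most $\|g'\|^2/\|g\|^2\le C/\ell^2$. Integration by parts then gives $q^2\overline{|h_q|^2}\le CL'/\ell$.

Now $\tilde\Delta(q)=\overline{\langle\delta\hat\rho_q\rangle h_q^*}/L'$. The Cauchy-Schwarz inequality and Eq. (3.9) yield

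$$\|\Delta\|^2\le C\ell\int\min(1,q^{-2}\ell^{-2})\,S(q)\,dq\le C, \tag{3.13}$$

uniformly in $a_0$.

*Sorting.* Starting from the tile of Sec. III B, form two ensembles by multiplying the probability measure by $1\pm h(a_s)$. The potential is no longer white in these ensembles. To repair this, keep the state fixed and replace $U$ by

$$U^*=U+(a^*-a_s)\sqrt D\,g_s/\|g\|,$$

where $a^*$ is a new independent standard Gaussian. Seen from the window, $U^*$ is white noise independent of $a_s$. It is therefore white in both ensembles, and we obtain two tiles, with energies $\varepsilon_\pm$.

Averaged over the two signs, the replacement changes the energy of the state by

$$-\frac{\sqrt D}{\|g\|}\,\mathbb E\Big[a_s\int\chi^2(x-s-y)\,g_s(x)\,\langle\delta\hat\rho(x)\rangle\,dx\Big].$$

This is $O(1)$ by Eq. (3.11), because $\|g\|^2=3\ell/4$.

The mean density profiles of the two tiles are $n_L\chi^2\pm\Delta_y$, where $\Delta_y(x)=\chi^2(x)\Delta(x+y)$. Their average densities are $\nu\pm\delta$, with

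$$\nu=\frac{n_L\ell}b,\qquad \delta=\frac1b\int\Delta_y,\qquad|\delta|\le\frac C{\sqrt\ell}.$$

The expectation value in Eq. (3.1) is linear in the ensemble, while $J$ and $J_{\rm p}$ are quadratic forms. Hence

$$b\,\frac{\varepsilon_++\varepsilon_-}2\le b\,\varepsilon-J[\Delta_y]+J_{\rm p}[\Delta_y]+C. \tag{3.14}$$

Write $\Delta_y=\delta+u$ on $[0,b]$, so that $\int u=0$ and $\|u\|\le C$. Let $\Phi(x)=\int_0^bV(x-x')\,dx'$. Then

$$J[\Delta_y]-J_{\rm p}[\Delta_y]=\frac{\delta^2}2\int\Phi+\delta\int\Phi u-X[u].$$

We have $\Phi(x)=\alpha\ln(1+x)+\alpha\ln(1+b-x)+O(1)$. Thus $\Phi-2\alpha\ln b$ has norm at most $C\sqrt b$ on $[0,b]$. With Eq. (3.2), this gives

$$J[\Delta_y]-J_{\rm p}[\Delta_y]=\alpha\,\delta^2\,b\ln b+O(1). \tag{3.15}$$

This is the charging energy saved by sorting.

By definition, $\varepsilon_\pm\ge\mathcal E(\nu\pm\delta)$, and by the Lipschitz property this is at least $\mathcal E(n\pm\delta)-C/\ell$. Combining Eqs. (3.10), (3.14) and (3.15), we obtain

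$$\frac{\mathcal E(n+\delta)+\mathcal E(n-\delta)}2\le\mathcal E(n)-\alpha\,\delta^2\ln b+\frac C\ell. \tag{3.16}$$

For large $\ell$, comparison with Eq. (3.5) forces $\delta^2\le C/(\ell\ln\ell)$, uniformly in $y$.

By Eq. (3.13), $b\delta$ differs from $\int_y^{y+\ell}\Delta$ by $O(1)$. Moreover, $g$ is the average of the indicator functions of $[y,y+\ell]$ over $y\in[-\ell,0]$, with probability density $(\pi/2\ell)|\sin(\pi y/\ell)|$. Therefore

$$\Big|\int g\Delta\Big|\le C\sqrt{\ell/\ln\ell}. \tag{3.17}$$

Define

$$Y=\int g_s\rho,\qquad\delta Y=Y-n\int_0^Lg_s .$$

Equation (3.11) gives $\mathbb E\,\delta Y^2\le C\ell$, and Eq. (3.17) bounds $\mathbb E[\delta Y\,h(a_s)]=\int g\Delta$. The root mean square of $a_s-a_0h(a_s)$ is at most $Ce^{-a_0^2/4}$. Choosing $a_0^2=2\ln\ln\ell$, we conclude that

$$|\mathbb E[a_s\,\delta Y]|\le C\sqrt\ell\,\Big(\frac{a_0}{\sqrt{\ln\ell}}+e^{-a_0^2/4}\Big)\le C\sqrt\ell\,\kappa(\ell). \tag{3.18}$$

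### D. Compressibility

Let $\mathcal N=\sum_ig_s(x_i)-Y$, and define

$$d(t)=-\inf{\rm spec}\,(K-t\mathcal N)\ge0. \tag{3.19}$$

This is the energy, beyond first order, that the wire gains by relaxing in the potential $-tg_s$. Changes of the particle number are allowed.

Let $Y_t$ be the value of $Y$ for the impurity potential $U-tg_s$. Using the corresponding ground state as a trial state for $K$ gives

$$d(t)\le t\,(Y_t-Y).$$

We average this by absorbing the perturbation into the disorder, as in Refs. [16]. With $v=t\|g\|/\sqrt D$, a shift of the Gaussian variable $a_s$ gives

$$\mathbb E[Y_t-Y]=\mathbb E\big[\delta Y\,(e^{-va_s-v^2/2}-1)\big]=-v\,\mathbb E[a_s\,\delta Y]+O(v^2\sqrt\ell)$$

for $|v|\le1$. The error estimate uses $\mathbb E(e^{-va_s-v^2/2}-1+va_s)^2=e^{v^2}-1-v^2$. From Eq. (3.18) we obtain

$$\mathbb E\,d(t)\le C\,t^2\ell\,\kappa(\ell)\qquad\text{for }|t|\le\kappa(\ell)/\sqrt\ell. \tag{3.20}$$

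A system with a nonzero compressibility would have $\mathbb E\,d(t)$ of order $t^2\ell$. Equation (3.20) thus states that the compressibility on the scale $\ell$ is at most of order $\kappa(\ell)$.

## IV. SPECTRAL WEIGHT AND MOMENTUM DISTRIBUTION

### A. Proof of the theorem

We use an imaginary gauge transformation that grows with imaginary time. Transformations of this kind go back to Refs. [17]. For other links between static response and ground-state correlations, see Refs. [18].

We may assume $\theta\le1/\kappa(\ell)$, since the theorem is otherwise empty. Set

$$\eta=\frac{\theta v_F}\ell,\qquad t=16\eta,\qquad\beta=\sqrt{\frac{3\theta}{4\pi}},\qquad\tau=\frac\beta t .$$

Consider the event

$$d(2t)\le\frac t{32},\qquad d(-2t)\le\frac t{32},\qquad Y\le2n\ell. \tag{4.1}$$

By Markov's inequality and Eq. (3.20), the first two conditions fail with probability at most $C\theta\kappa(\ell)$. Since $\int g=\ell$, Chebyshev's inequality shows that the third fails with probability at most $C/\ell$. On the event (4.1),

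$$K-t'\mathcal N\ge-t/32\qquad\text{for all }|t'|\le2t. \tag{4.2}$$

Let $\psi(\tau')=e^{\pm t\tau'\mathcal N}e^{-\tau'K}\psi_0$, with $\psi_0$ of definite particle number. In each such sector $\mathcal N$ is bounded. Conjugation by $e^{\pm t\tau'\mathcal N}$ changes only the kinetic energy, so

$$\frac12\frac{d}{d\tau'}\|\psi\|^2=\Big\langle\psi\Big|\pm t\mathcal N-K+\frac{(t\tau')^2}{2m}\sum_ig_s'(x_i)^2\Big|\psi\Big\rangle .$$

Because $g'^2\le\pi^2g/\ell^2$, the last term is at most $k(\tau')(\mathcal N+Y)$, where $k(\tau')=\pi^2(t\tau')^2/2m\ell^2$. For large $\ell$ we have $k(\tau')\le t$ whenever $\tau'\le\tau$. Equation (4.2) then bounds the right-hand side by $[t/32+k(\tau')Y]\,\|\psi\|^2$. Integration gives

$$\|e^{\pm\beta\mathcal N}e^{-\tau K}\|\le\exp\Big(\frac\beta{32}+\frac{\pi^2\beta^2\tau Y}{6m\ell^2}\Big)\le e^{\beta/16}. \tag{4.3}$$

The last step uses $Y\le2n\ell$, $n/m=2v_F/\pi$ and the value of $\beta$.

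Let $\varphi$ be supported in $\Lambda_s$, where $g_s\ge1/2$. Then

$$c^\dagger(\varphi)=e^{\beta\mathcal N}\,c^\dagger(e^{-\beta g_s}\varphi)\,e^{-\beta\mathcal N},\qquad\|c^\dagger(e^{-\beta g_s}\varphi)\|\le e^{-\beta/2}.$$

Since $\Psi=e^{-\tau K}\Psi$, two applications of Eq. (4.3) give

$$\|P_\eta c^\dagger(\varphi)\Psi\|\le e^{\tau\eta}\,\|e^{-\tau K}c^\dagger(\varphi)e^{-\tau K}\Psi\|\le e^{\beta/16-\beta/2+\beta/8}=e^{-5\beta/16}.$$

The same bound holds for $c(\varphi)$, with the sign of $\mathcal N$ reversed. Hence $z_\eta(\varphi)\le2e^{-5\beta/8}$, simultaneously for all such $\varphi$. As $5\beta/8>\sqrt\theta/4$, this proves Eq. (2.7).

If $\varphi'$ is supported where $g_s=0$, then $c(\varphi')$ commutes with $\mathcal N$. Therefore

$$|\langle c^\dagger(\varphi)c(\varphi')\rangle|\le e^{-\beta/2}\,\|e^{\beta\mathcal N}\Psi\|\,\|e^{-\beta\mathcal N}\Psi\|\le e^{-3\beta/8}.$$

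As $3\beta/8>\sqrt\theta/6$, this proves Eq. (2.8) and completes the proof.

### B. Exact eigenstates of the disordered wire

The theorem applies to every orbital in a typical segment, however that orbital is chosen. It can also be converted into an average over a family of orbitals.

Suppose that each normalized orbital $\varphi_i$ has norm at most $\epsilon$ outside some interval of length $\ell/2$ in the wire. The family may depend on the disorder. Let $M(s)$ count the orbitals whose intervals lie in $\Lambda_s$.

The function $z_\eta^{1/2}$ is a seminorm bounded by $\|\varphi\|$. Each orbital counted by $M(s)$ therefore has $z_\eta\le2Z(s;\ell,\theta)+2\epsilon^2$. Every orbital is counted for a set of $s$ of measure $\ell/2$. The mean weight per orbital is thus at most

$$2\,\frac{\mathbb E[MZ]}{\mathbb EM}+2\epsilon^2\le2\,\frac{(\mathbb EM^2)^{1/2}}{\mathbb EM}\,(\mathbb EZ)^{1/2}+2\epsilon^2. \tag{4.4}$$

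Now take the noninteracting eigenstates within $v_F/\ell$ of the Fermi energy. Anderson localization makes $\epsilon$ small, and Poisson level statistics keeps $\mathbb EM^2/(\mathbb EM)^2$ bounded. Granted these two standard properties of the one-particle problem, Eqs. (2.9) and (4.4) show that the mean pole weight of these states tends to zero. Neither property is used in the theorem itself.

### C. Momentum distribution

For either spin direction, let $c_k=\int_0^Le^{-ikx}\psi(x)\,dx$, where $\psi(x)$ is the electron field. The function $\overline{\langle c_k^\dagger c_k\rangle}/L$ lies between 0 and 1. Let $n_k$ be any of its weak-$*$ limits as $L\to\infty$. Suppose that $n_k$ has one-sided limits $n_\pm$ at some $k_0$. We show that they are equal.

Take a smooth normalized function $f\ge0$ supported in $[-1/2,1/2]$. Let

$$\varphi(x)=\ell^{-1/2}f\Big(\frac{x-s}\ell\Big)e^{ik_0x},\qquad\varphi'(x)=\ell^{-1/2}f\Big(\frac{x-s}\ell-2\Big)e^{ik_0x}.$$

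The average over $s$ gives

$$\mathbb E\langle c^\dagger(\varphi)c(\varphi')\rangle\to\int\frac{dq}{2\pi}\,n_{k_0+q/\ell}\,|\tilde f(q)|^2e^{2iq}.$$

By Eq. (2.8), the left side tends to zero as $\ell\to\infty$.

The two supports are disjoint, so $\int|\tilde f|^2e^{2iq}dq=0$. The right side therefore tends to

$$(n_+-n_-)\int_0^\infty\frac{dq}{2\pi}\,|\tilde f(q)|^2e^{2iq}.$$

This integral is nonzero, because its imaginary part is

$$\frac1{2\pi}\iint\frac{f(x)f(x')}{2+x-x'}\,dx\,dx'>0.$$

Hence $n_+=n_-$.

### D. Discussion

In Ref. [1], impurities damp the long-wavelength plasmon and thereby remove the process that destroys $Z_F$ in a clean wire. The proof above never refers to plasmons. It uses the static energy of Eq. (3.15), which damping does not remove. The nonzero $Z_F$ of Ref. [1] is therefore a feature of the approximation, as the Coulomb-gap picture [6–8] suggests.

The result has the following limits.

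1. It needs $D>0$, and the constants are not uniform as $D\to0$. It does not settle the clean spin-1/2 wire.
2. It leaves out a possible null set of densities, at which Eq. (3.5) fails.
3. It bounds the spectral weight in a typical segment. It does not bound the disorder-averaged density of states, to which rare segments could contribute. Nor does it exclude a jump in the occupation of the disordered eigenstates that is unaccompanied by a pole.
4. The rate is probably not optimal. The classical estimate [7] suggests $1/\ln\ell$ in place of $\kappa(\ell)$.

The suppression that we prove is slow, and it relies on an unscreened interaction. A quasiparticle description may therefore remain useful in short or gated wires.

## V. SUMMARY

We have treated the microscopic Hamiltonian of a single-subband wire with spin, Coulomb interaction and white-noise disorder, without approximation. For every nonzero coupling and scattering rate, and for almost every density, the long-wavelength compressibility vanishes. With probability at least $1-C\theta\kappa(\ell)$, every orbital in a segment of length $\ell$ has weight at most $2e^{-\sqrt\theta/4}$ within $\theta v_F/\ell$ of the Fermi level. Consequently $Z_F=0$, and the momentum distribution has no jump. Impurities do not restore the Fermi-liquid pole of a Coulomb quantum wire.

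## APPENDIX A: LOCAL BOUNDS AND STABILITY

In this appendix the state is arbitrary. Cover the wire by unit cells $[j,j+1]$. Let $N_j$ and $T_j$ be the particle number and kinetic energy in cell $j$, and put $M_j=1+\langle T_j\rangle$.

If $k$ electrons lie in a cell, antisymmetry bounds their kinetic energy from below by the sum of the $k$ lowest Neumann levels, counted with spin [19]. This sum is at least $k^3/C-C$. Thus

$$\langle N_j^3\rangle\le CM_j. \tag{A1}$$

By the Cauchy-Schwarz inequality,

$$\int_j^{j+1}|\rho'|\le2\,(2m\langle N_j\rangle\langle T_j\rangle)^{1/2}\le CM_j^{2/3}.$$

The same bound then holds for the maximum of $\rho$ in the cell. Let $B_j=\sup_{j\le x\le j+1}|\int_j^xU|$. This is the maximum of a Brownian path, so $\overline{B_j^3}\le C$. Integration by parts gives

$$\Big|\int_j^{j+1}U\rho\Big|\le CB_jM_j^{2/3}. \tag{A2}$$

In particular, $H$ is well defined as a quadratic form.

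For a kernel $F$, put $\|F\|_*=\sum_k\sup_{[k,k+1]}|F|$. From $2N_jN_k\le N_j^2+N_k^2$ and Eq. (A1),

$$|\langle\mathcal V[F]\rangle|\le C\|F\|_*\sum_jM_j^{2/3}. \tag{A3}$$

If $F$ is integrable and $F\ge-F_0$, we may drop the positive part of the pair term. This gives

$$\langle\mathcal V[F]\rangle\ge-C\Big(\int|F|+\|F_0\|_*\Big)\sum_jM_j^{2/3}. \tag{A4}$$

The kernel $V-V_1$ is integrable and is at least $-C(1+|x|)^{-3}$. Also,

$$\mathcal V[V_1]=\tfrac12Q-\tfrac12\alpha N,\qquad Q=\int\frac{dq}{2\pi}\tilde V_1|\delta\hat\rho_q|^2\ge0 .$$

Equations (A2) and (A4), together with Young's inequality, now give

$$\langle H-\mu N\rangle\ge\tfrac12\langle T\rangle+\tfrac12\langle Q\rangle-C\sum_j(1+B_j^3), \tag{A5}$$

with a constant that is locally uniform in $n$. Each $N$-particle sector has discrete spectrum, and Eq. (A5) shows that the sector energies diverge with $N$. A ground state therefore exists.

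## APPENDIX B: THE ENERGY AS A FUNCTION OF DENSITY

One electron in a fixed orbital on an interval of length $1/\nu$ is a tile. Hence $\mathcal E$ is locally bounded above. Applying Eq. (A5) to long rows of copies shows that $\mathcal E$ is locally bounded below. It also shows that a tile with $\varepsilon\le\mathcal E(\nu)+1$ has mean kinetic energy per unit length at most $C$.

*Proof of Eq. (3.4).* Fill the wire with copies of a nearly optimal tile of density $n$, leaving the remainder empty. The variational principle gives

$$\overline{E_0}\le L[\mathcal E(n)-\mu n]+o(L).$$

With Eq. (A5), this yields $\overline{\langle T\rangle}+\overline{\langle Q\rangle}\le CL$.

Let $f$ be smooth, of compact support, and equal to one on $[0,1]$. Put $f_L(x)=f(x/L)$. Then

$$(N-nL)^2\le Q\int\frac{dq}{2\pi}\frac{|\tilde f_L|^2}{\tilde V_1}\le\frac{CL}{\ln L}\,Q .$$

The last step follows by splitting the integral at $|q|=L^{-1/2}$. Thus $\overline{\langle N\rangle}/L\to n$, and all of Eq. (3.4) follows.

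*Proof of Eq. (3.5).* Stretch a tile of density $\nu$ by a factor $\sigma\in[1/2,2]$, and replace its potential by $\sigma^{-1/2}U(x/\sigma)$. The new potential is again white noise of strength $D$. This is a bijection onto the tiles of density $\nu/\sigma$.

For a row of copies, the new mean energy per unit length obeys

$$\sigma^2\varepsilon(\sigma)=\sigma^{-1}\varepsilon_T+\sigma^{1/2}\varepsilon_U+\varepsilon_{\mathcal V}[V^{(\sigma)}],\qquad V^{(\sigma)}(x)=\sigma V(\sigma x).$$

The three quantities on the right are the mean values of $T$, $\sum_iU(x_i)$ and $\mathcal V$ per unit length in the unstretched row.

From Eq. (2.1),

$$x\,(xV)''=-3\alpha\int_0^1\frac{p(r)\,r^2x^2\,dr}{(x^2+r^2)^{5/2}},$$

which is bounded in modulus by $C(1+|x|)^{-3}$. Since $\partial_\sigma^2V^{(\sigma)}(x)$ equals $\sigma^{-1}$ times this function evaluated at $\sigma x$, we have $\|\partial_\sigma^2V^{(\sigma)}\|_*\le C$. Equations (A2) and (A3) then give

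$$|\partial_\sigma^2[\sigma^2\varepsilon(\sigma)]|\le C(1+\varepsilon_T),$$

uniformly in the number of copies.

For every $\sigma$, the infimum defining $\mathcal E(\nu/\sigma)$ may be restricted to a single family of tiles with $\varepsilon_T\le C$. Therefore $\sigma^2\mathcal E(\nu/\sigma)-C\sigma^2$ is an infimum of concave functions, and so is concave. A finite concave function is locally Lipschitz and has a second-order Taylor expansion almost everywhere. The same is then true of $\mathcal E$, which proves Eq. (3.5).

## APPENDIX C: THE INTERACTION ACROSS A CUT

The function $\chi^2$ is the indicator function of an interval of length $\ell$, convolved with the even probability density $(\pi/2)\cos\pi x$ on $[-1/2,1/2]$. Hence $w(x)=(1-|x|/\ell)_+$, except when $|x|<1$ or $\big||x|-\ell\big|<1$. In those regions the two sides differ by at most $1/\ell$.

Write $V(1-w)=F_\ell+R$. For $|x|<1$ we have $R\ge-\alpha/\ell$, and the integral of $|R|$ over this region is at most $C/\ell$. For $|x|\ge1$,

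$$|R(x)|\le\frac C{\ell x^2}+\frac C{\ell^2}\,1_{\{||x|-\ell|<1\}} .$$

Equations (A4) and (3.4) give $\overline{\langle\mathcal V[R]\rangle}\ge-CL/\ell$. In addition,

$$\mathcal V[F_\ell]=\frac12\int\frac{dq}{2\pi}\tilde F_\ell\,|\delta\hat\rho_q|^2-\frac{\alpha N}{2\ell}.$$

Together these prove Eq. (3.7).

The Fourier transform of $F_\ell$ is

$$\tilde F_\ell(q)=2\alpha\Big[\frac{\sin q\ell}{q\ell}-{\rm Ci}(|q|\ell)\Big].$$

It is logarithmic at small $q\ell$ and is $O(q^{-2}\ell^{-2})$ at large $q\ell$. Thus $|\tilde F_\ell|\le C\tilde V_{1/\ell}$.

For $\ell\ge2$, Eq. (3.4) then gives $|\int\tilde F_\ell S\,dq|\le C$, uniformly in large $L$. For $\ell<2$ we have $\|F_\ell-V_1\|_*\le C/\ell$, and Eqs. (A3) and (3.4) give $|\int\tilde F_\ell S\,dq|\le C/\ell$. These bounds are integrable against $\lambda^2\ell e^{-\lambda\ell}$. Fatou's lemma therefore justifies the average over $\ell$ that leads to Eq. (3.9).
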